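\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Super-exponential growth of the number of stable clusters\\
for short-range pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
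We consider $N$ identical particles in $\RR^3$ interacting through a smooth
pair potential. The number of local minima of the energy is widely expected
to grow exponentially with $N$. We prove that it can grow much faster.
In an open set of potentials, which contains the Morse and Mie potentials of
sufficiently short range, the number of non-degenerate local minima of a
generic potential exceeds any prescribed sequence for infinitely many $N$.
The same holds for almost every member of a generic finite-parameter family.
It is enough to perturb the potential near the bottom of its well, where it
stays strictly convex. The minima are closed rings of tetrahedra.
\end{abstract}

\section{Introduction}

In this paper we show that super-exponential growth of the number of
mechanically stable clusters is typical for smooth pair potentials of short
range.

Local minima of the potential energy, also called inherent structures, are
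the basic objects in the landscape theory of liquids, glasses and clusters.
Since the work of Stillinger and Weber \cite{SW1,SW2}, their number, up to
relabeling of the $N$ particles, has been expected to grow like
$e^{\alpha N}$ with a finite $\alpha$. Stillinger \cite{St} supported this
hypothesis by heuristic upper and lower bounds at fixed density. For free
clusters the evidence comes from enumerations at small $N$
\cite{TJ,DW,THWS}. The exponential law is quoted as the claimed behavior of
smooth potentials in \cite{HC}, and as a non-rigorous estimate in \cite{KW}.
Faster growth has been observed numerically in the singular limit of sticky
hard spheres \cite{HC}. Of course, a potential with infinitely many wells
violates every bound already at $N=2$. The question is whether an exponential
bound holds for smooth potentials with one non-degenerate well, or at least
for typical ones. We know of no earlier proof or counterexample.

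The analogous question about periodic points has a long history. Kaloshin
\cite{Ka} proved that their number grows arbitrarily fast for generic maps in
an open set of diffeomorphisms. His method is to create a very degenerate
periodic point, split it into as many points as required, and apply Baire's
theorem; see also \cite{AST}. Asaoka \cite{As} and Berger \cite{Be} obtained
fast growth in generic finite-parameter families. We borrow the splitting
step from these works. Their constructions of the degenerate object do not
apply here, because they perturb a map freely on its phase space. We may
change only one function of one variable, it acts on all pairs of particles
at once, and only minima count.

We first describe the setting informally. The precise conditions are in
Section~\ref{sec:outline}.

\medskip
{\bf Potentials.}
A potential is a $C^\infty$ function $V$ on $(0,\infty)$ which decays at
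least like $r^{-p}$ for a fixed $p>3$. The energy of $N$ distinct points of
$\RR^3$ is
\[
 E_V(x)=\sum_{i<j}V(|x_i-x_j|).
\]

{\bf Short range.}
We assume that $V$ has a non-degenerate well near a distance $r_0$, and that
the forces at distances larger than $3r_0/2$ are weak compared with those in
the well. This is an open condition on the first two derivatives of $V$. It
holds whenever $V$ has a non-degenerate minimum at $r_0$ and vanishes beyond
$3r_0/2$. It also holds for the Morse and Mie potentials
\[
 e^{2n(1-r)}-2e^{n(1-r)},\qquad r^{-2n}-2r^{-n}
\]
if $n$ is large.

{\bf Stable clusters.}
A local minimum of $E_V$ is \emph{non-degenerate} if the points are not
collinear and the kernel of the Hessian consists of the infinitesimal rigid
motions. Let $M_N(V)$ be the number of distinct values of $E_V$ at
non-degenerate local minima with $N$ particles. This is a lower bound for the
number of such minima modulo isometries and relabeling.

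\begin{Mthm}
Let $\cU$ be the open set of short-range potentials and let $(a_N)$ be any
sequence of positive numbers. Then every $V$ in a residual subset of $\cU$
satisfies
\[
 \limsup_{N\to\infty}\frac{M_N(V)}{a_N}=+\infty. \tag{$\star$}
\]
Moreover, in a generic smooth family of potentials in $\cU$ with any finite
number of parameters, $(\star)$ holds for Lebesgue almost every parameter.
\end{Mthm}

The last assertion says that $(\star)$ is typical in the sense of Kolmogorov
and Arnold. All our perturbations are supported in the well. In particular,
$(\star)$ can be achieved without changing the core or the tail of a
short-range Morse potential and without creating a second well.

The theorem does not determine the growth rate for an individual potential
given by a formula. Also, we do not compute the constant in the definition of
$\cU$, so we do not claim that the Lennard-Jones potential ($n=6$) belongs
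to it.

\medskip
The idea of the proof is as follows. Regular tetrahedra glued face to face
along a line form the Boerdijk--Coxeter helix \cite{Bo,Co}, which is a stable
configuration for a short-range potential. We bend a long piece of it into a
ring. On a large scale the ring behaves like an isotropic elastic rod (see
\cite{SZ} for rod limits of other atomistic models). Such a ring has exactly
one soft internal motion: it can roll about its own center line, like a smoke
ring. Minimizing over the other variables leaves a function $W$ of the rolling
angle, whose derivatives are bounded independently of $N$.

Since the particles are identical, cyclic relabeling turns one critical point
of $W$ into $N$ critical points. We show that they are $O(1/N)$-dense in the
circle when $N$ is prime. By Rolle's theorem, $W$ is then constant up to an
error smaller than every power of $1/N$. (A similar smallness is known for
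the lengths of periodic billiard orbits near the boundary \cite{MM}.) We
cancel this error exactly and obtain a curve of local minima, which can be
split into arbitrarily many non-degenerate ones. Two points need care.
\begin{itemize}
\item The dimension of the problem grows with $N$, while the estimates for
the reduction to $W$ must be uniform.
\item A perturbation of $V$ affects all bonds of a given length. To control
its effect we need one bond whose length varies during the rolling and is
separated from all other distances by a fixed power of $1/N$.
\end{itemize}

Section~\ref{sec:prelim} introduces chains of tetrahedra and elastic rods.
Section~\ref{sec:outline} states the theorem precisely and reduces it to one
proposition. In Section~\ref{sec:ring} we construct coordinates near the
round ring, and in Section~\ref{sec:flat} we prove that $W$ is flat.
Section~\ref{sec:valley} contains the perturbation. Section~\ref{sec:examples}
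gives examples and a consequence at fixed density.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Fix $p>3$. Let $\Delta$ be the closed unit ball of $\RR^q$ with normalized
Lebesgue measure; for $q=0$ it is a point. We denote by $\cV(\Delta)$ the
Fr\'echet space of $C^\infty$ functions $(\mu,r)\mapsto V_\mu(r)$ on
$\Delta\times(0,\infty)$ for which all the seminorms
\[
 \|V\|_m=\max_{|\alpha|+j\le m}\ \sup_{\mu\in\Delta,\ r\ge1/m}
 r^{p+j}\,|\partial_\mu^\alpha\partial_r^jV_\mu(r)|,\qquad m\ge1,
\]
are finite. For $q=0$ this is the space $\cV$ of potentials. By the implicit
function theorem, $\{V\in\cV\mid M_N(V)\ge K\}$ is open for all $N$ and $K$.

Put $\TT=\RR/2\pi\ZZ$. Let $P_\theta$ be the rotation of $\RR^3$ by the angle
$\theta$ about the basis vector $e_3$. For $v\in\RR^3$, we write $v^\perp$ for
its component orthogonal to $e_3$ and $\hat v$ for the map
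$x\mapsto v\times x$.

We use the interpolation inequality
\begin{equation}\label{interp}
 \|D^jg\|_{C^0}\le C\,\|g\|_{C^0}^{1-j/m}\,\|g\|_{C^m}^{j/m},\qquad 0\le j\le m,
\end{equation}
on fixed compact convex domains. If $g$ is defined on a Euclidean ball and
the left side is taken on a smaller concentric ball, then $C$ does not depend
on the dimension. This follows by restriction to lines and polarization.

\subsection{Chains of tetrahedra}\label{ss:chains}

The regular helix is the sequence
\begin{equation}\label{helix}
 y_i=P_{i\omega}y_0+ih\,e_3\quad(i\in\ZZ),\qquad y_0=|y_0|e_1,
\end{equation}
with $|y_0|=3\sqrt3/10$, $h=1/\sqrt{10}$ and $\omega=\arccos(-2/3)$. Its
distances $d_k=|y_k-y_0|$ are given by
\begin{equation}\label{dk}
 d_k^2=2|y_0|^2(1-\cos k\omega)+k^2h^2 .
\end{equation}
Thus $d_1=d_2=d_3=1$, $d_4=\sqrt{8/3}$, and $d_k\ge kh>1.58$ for $k\ge5$.

A \emph{chain} is a sequence $(x_i)_{i\in\ZZ}$ whose \emph{bond lengths}
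$\ell_{i,k}=|x_{i+k}-x_i|$, $k=1,2,3$, lie in a fixed small neighborhood of
$1$, and whose tetrahedra $x_i,\dots,x_{i+3}$ are oriented like those of the
regular helix. Adding one point at a time, we see that any such lengths are
realized by a chain, which is unique up to a rigid motion.

If $\ell_{i,k}=\ell_k$ does not depend on $i$, then by uniqueness the shift of
indices is realized by a rigid motion. So the chain can be put in the form
\eqref{helix}, where $|y_0|$, $h$ and $\omega$ depend smoothly on
$\ell=(\ell_1,\ell_2,\ell_3)$. For $\ell$ close to $(1,1,1)$ we have
\begin{equation}\label{dklow}
 d_k\ge\max\{1.55,\ 0.3k\}\qquad(k\ge4).
\end{equation}

Fix such a helix $y$ as a reference. For a chain $x$, let $R_i\in\SO(3)$ take
the Gram--Schmidt frame of $(y_{i+1}-y_i,\,y_{i+2}-y_i)$ to that of
$(x_{i+1}-x_i,\,x_{i+2}-x_i)$. Then
\begin{equation}\label{rec}
 R_{i+1}=R_i\,P_{i\omega}\Gamma_iP_{-i\omega},\qquad
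 x_{i+1}-x_i=\frac{\ell_{i,1}}{\ell_1}\,R_i(y_{i+1}-y_i).
\end{equation}
Here $\Gamma_i\in\SO(3)$ is a smooth function, the same for all $i$, of the
six edge lengths of $x_i,\dots,x_{i+3}$. It equals $I$ at the reference
lengths. Define vectors $m_{j,k}$ and $m_k$ by
\[
 \Gamma_i=I+\sum_{k=1}^3\sum_{j=0}^{3-k}(\ell_{i+j,k}-\ell_k)\,\hat m_{j,k}
 +(\text{second order}),\qquad
 m_k=\sum_{j=0}^{3-k}P_{-j\omega}m_{j,k}.
\]
To first order, a unit elongation of the bond $(i,k)$ turns one end of the
helix relative to the other by the rotation vector $P_{i\omega}m_k$.

\begin{lemma}\label{lem:amp}
For the regular helix, $m_3\cdot e_3\ne0$, $m_3^\perp\ne0$, and
$|m_1^\perp|:|m_2^\perp|:|m_3^\perp|=5:\sqrt6:9$.
\end{lemma}

\begin{proof}
Lengthening the edge $y_0y_3$ opens the dihedral angle at the opposite edge.
Hence $m_3$ is a non-zero multiple of $y_2-y_1$, which gives the first two
claims.

Now move the single point $y_0$ with velocity $w$. The frames far from it do
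not change, so
\[
 \sum_{k=1}^3\Big(\big((y_0-y_k)\cdot w\big)\,m_k
 +\big((y_0-y_{-k})\cdot w\big)\,P_{-k\omega}m_k\Big)=0.
\]
Put $S_k=(P_{-k\omega}-I)m_k$. The choices $w=e_3$ and $w=e_2$ give
$\sum kS_k=0$ and $\sum\sin(k\omega)S_k=0$. Since
$(\sin\omega,\sin2\omega,\sin3\omega)$ is proportional to $(9,-12,7)$, we have
$(S_1,S_2,S_3)=(5S,2S,-3S)$ for some vector $S$. Finally,
$|S_k|^2=2(1-\cos k\omega)|m_k^\perp|^2$, and $2(1-\cos k\omega)$ equals
$10/3$, $20/9$, $10/27$ for $k=1,2,3$. The squares $|m_k^\perp|^2$ are
therefore in the ratio $25:6:81$.
\end{proof}

We put
\[
 \beta=\tfrac12\sum_k|m_k^\perp|^2,\qquad \gamma=\sum_k(m_k\cdot e_3)^2,
 \qquad B=\diag(\beta,\beta,\gamma).
\]
The matrix $B$ is the average of
$\sum_k(P_\theta m_k)(P_\theta m_k)^{\mathsf T}$ over $\theta\in\TT$. It is
uniformly positive definite for helices close to the regular one.

\subsection{Closed elastic rods}

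Let $H=L^2([0,1],\RR^3)$ with the norm $\|v\|^2=\int_0^1v\cdot B^{-1}v\,dt$.
For $v\in H$, solve $R_v'=R_v\hat v$ with $R_v(0)=I$ and put
\[
 \Phi(v)=\Big(R_v(1),\ \int_0^1R_v(t)e_3\,dt\Big)\in\SO(3)\times\RR^3 .
\]
The equation $\Phi(v)=(I,0)$ says that the rod with frame $R_v$ closes up.
The expansion of $R_v$ in iterated integrals shows that all derivatives of
$\Phi$ are bounded on bounded sets. Integrating
$(R_vR_w^{-1})'=R_v(\hat v-\hat w)R_w^{-1}$ by parts, we obtain on bounded
sets
\begin{equation}\label{prim}
 \sup_t|R_v(t)-R_w(t)|\le C\sup_t\Big|\int_0^t(v-w)\Big| .
\end{equation}
The round rings are the constant functions
$v_\theta=2\pi(\cos\theta,\sin\theta,0)$, $\theta\in\TT$. They form a circle
in $\Phi^{-1}(I,0)$, with tangent vector $v_\theta'=v_{\theta+\pi/2}$. The
next lemma is the classical stability of the untwisted ring.

\begin{lemma}\label{lem:rod}
The derivative $D\Phi(v_0)$ is onto. There is $c>0$, locally uniform in
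$(\beta,\gamma)$, with the following property. If a smooth curve in
$\Phi^{-1}(I,0)$ passes through $v_0$ with velocity $w\perp v_0'$, then the
second derivative of $\frac12\|v\|^2$ along it at $v_0$ is at least
$c\|w\|^2$.
\end{lemma}

\begin{proof}
Put $T_0=R_{v_0}e_3=(0,-\sin2\pi t,\cos2\pi t)$. A variation $w$ of $v_0$
changes $R_{v_0}$ by $\hat\xi R_{v_0}$, where $\xi(t)=\int_0^tR_{v_0}w$. Thus
$D\Phi(v_0)w=(\hat\xi(1),\int\xi\times T_0)$. Here $\xi$ is an arbitrary $H^1$
function with $\xi(0)=0$, and the direction of $T_0$ is not constant. Hence
$D\Phi(v_0)$ is onto.

If $\Phi(v)=(I,0)$, then $T=R_ve_3$ is a loop of unit vectors with mean zero,
and $|T'|=|v^\perp|$. Therefore
\[
 \|v\|^2-\|v_0\|^2=\beta^{-1}Q(T)+\gamma^{-1}\!\int(v\cdot e_3)^2,\qquad
 Q(T)=\int\big(|T'|^2-4\pi^2|T|^2\big).
\]
On loops with mean zero, $Q$ is non-negative and its null space consists of
the first harmonics. In particular $v_0$ is a constrained minimum and
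$Q(T)=Q(T-T_0)$. The second derivative in the lemma is thus
\[
 Q_1(w)=\beta^{-1}Q(\dot T)+\gamma^{-1}\!\int(w\cdot e_3)^2,\qquad
 \dot T=\xi\times T_0 .
\]

Suppose that $w\in\Ker D\Phi(v_0)$ and $Q_1(w)=0$. Then $w\cdot e_3=0$ and
$\dot T$ is a first harmonic. Since $\dot T(0)=0$ and $\dot T\cdot T_0=0$, it
is a multiple of $e_1\sin2\pi t$. If it vanishes, then $\xi=fT_0$ with
$f'=\xi'\cdot T_0=w\cdot e_3=0$, and so $w=0$. Hence the null space of $Q_1$
has dimension at most one, and it is spanned by $v_0'$.

By the Lagrange multiplier rule, $Q_1(w)$ is $\|w\|^2$ plus a linear function
of $D^2\Phi(v_0)(w,w)$. The latter form has a bounded integral kernel, so it
is sequentially weakly continuous. Suppose that $Q_1(w_j)\to0$ for unit
vectors $w_j\in\Ker D\Phi(v_0)$ orthogonal to $v_0'$. A weak limit point $w$
satisfies $Q_1(w)\le0$, so $w=0$. But then $Q_1(w_j)\to1$ along a subsequence,
a contradiction.
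\end{proof}

\section{Main theorem and outline of the proof}\label{sec:outline}

For $\eps>0$, let $\cU_\eps$ be the set of $V\in\cV$ for which there are
$r_0>0$, $\kappa>0$ and $0<\eta\le\eps$ such that $U(r)=V(r_0r)/\kappa$
satisfies the following two conditions.

\paragraph{Well condition.}
$|U'(1)|<\eps\eta$, and $|U''(r)-1|<\eps$ for $|r-1|\le\eta$.

\paragraph{Tail condition.}
$\displaystyle\sup_{r\ge3/2}\big(r^{p+1}|U'(r)|+r^{p+2}|U''(r)|\big)<\eps\eta$.

\medskip
We call $[(1-\eta)r_0,(1+\eta)r_0]$ a \emph{well} of $V$. The set $\cU_\eps$ is
open. So is the set $\cU_\eps(\Delta)\subset\cV(\Delta)$ of families whose
members all lie in $\cU_\eps$.

\begin{thm}\label{thm:precise}
There is $\eps=\eps(p)>0$ such that the following holds for every sequence
$(a_N)$ of positive numbers.
\begin{enumerate}
\item For each $q\ge0$ there is a residual set of families in
$\cU_\eps(\Delta)$ for which $V_\mu$ satisfies $(\star)$ for almost every
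$\mu\in\Delta$.
\item Let $V\in\cU_\eps$, and consider the space of $C^\infty$ functions
supported in a given well of $V$. Then $V+\vphi$ satisfies $(\star)$ for all
$\vphi$ in a residual subset of a neighborhood of zero in this space.
\end{enumerate}
\end{thm}

The degenerate object that we shall construct is the following. We label the
particles $x_0,\dots,x_{N-1}$.

\begin{dfn}
Let $J$ be an open interval. An \emph{$N$-particle valley of $V$ over $J$} is
a compact smooth arc of non-collinear critical points of $E_V$ such that
\begin{itemize}
\item at each of its points the Hessian is positive semi-definite with a
kernel of dimension seven;
\item the distance $|x_3-x_0|$ has non-zero derivative along the arc and takes
all values in $J$;
\item on the arc, no other distance between two particles lies in
$\overline J$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{lem:split}
Suppose that $V$ has an $N$-particle valley over $J$, and that
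$g\in C_c^\infty(J)$ has $K$ non-degenerate local minima with distinct values.
Then $M_N(V+tg)\ge K$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $f=|x_3-x_0|$. Near the valley, $E_{V+tg}=E_V+t\,g(f)$. Take a point of the
valley at which $f$ is one of the $K$ minimum points of $g$. It is critical
for $E_{V+tg}$, with Hessian $D^2E_V+tg''(f)\,df^2$. The kernel of $D^2E_V$ is
spanned by the rigid motions and the tangent to the valley, and $df$ does not
vanish on this tangent. So the point is a non-degenerate local minimum. Since
$E_V$ is constant on the valley, the $K$ energies are distinct.
\end{proof}

\begin{prop}\label{prop:valley}
Let $\eps=\eps(p)$ be small enough. Let $(V_\mu)\in\cV(\Delta)$, and let
$\mu_0$ be an interior point of $\Delta$ with $V_{\mu_0}\in\cU_\eps$. Fix a
well $J_0$ of $V_{\mu_0}$. Then for infinitely many $N$ there are an open
interval $J_N\subset J_0$ and a $C^\infty$ function $\vphi_N$ supported in
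$\{|\mu-\mu_0|\le N^{-7}\}\times J_0$ such that
\begin{enumerate}
\item $\vphi_N\to0$ in $C^\infty$ as $N\to\infty$;
\item $V_\mu+\vphi_N(\mu,\cdot)$ has an $N$-particle valley over $J_N$ whenever
$|\mu-\mu_0|\le(1-1/N)N^{-7}$.
\end{enumerate}
\end{prop}

Sections~\ref{sec:ring}--\ref{sec:valley} prove this proposition. The theorem
follows from it by a Baire argument of the kind used in \cite{Ka,As}.

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $\cG_n\subset\cV$ be the open set of potentials with $M_N(V)\ge Na_N$ for
some $N\ge n$. Let $\cO_n\subset\cU_\eps(\Delta)$ consist of the families for
which $\{\mu\mid V_\mu\in\cG_n\}$ has measure greater than $1-1/n$. This set of
parameters then contains a compact set of measure greater than $1-1/n$, so
$\cO_n$ is open.

To prove density, fix a family, $m\ge1$ and a tolerance $t_0>0$. Apply
Proposition~\ref{prop:valley} at an interior point $\mu_0$, and then
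Lemma~\ref{lem:split} with $K\ge Na_N$, a cutoff in $\mu$, and a small $t$.
We find that $\mu_0$ is the center of arbitrarily small closed balls with the
following property: a perturbation supported over the ball, with
$\|\cdot\|_m<t_0$, puts $V_\mu$ in $\cG_n$ for a proportion greater than
$1-1/(2n)$ of the ball. By Vitali's covering theorem, finitely many disjoint
such balls have total measure greater than $1-1/(2n)$. The sum of their
perturbations still has $\|\cdot\|_m<t_0$. Hence $\cO_n$ is dense.

The sets $\cG_n$ decrease with $n$. So, for a family in $\bigcap_n\cO_n$, almost
every $V_\mu$ belongs to all $\cG_n$ and satisfies $(\star)$. This proves the
first part.

For the second part, take a neighborhood of zero on which the well and tail
conditions hold for $V+\vphi$ with the same $r_0,\kappa,\eta$. The argument
with $q=0$ applies there, since it uses only perturbations supported in the
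well.
\end{proof}

\section{Closed chains near the round ring}\label{sec:ring}

We fix the family and $\mu_0$ as in Proposition~\ref{prop:valley}. After
rescaling length and energy, we may assume that $V=V_{\mu_0}$ has
$r_0=\kappa=1$.

\subsection{Choice of the helix and of $N$}

\begin{lemma}\label{lem:equil}
If $\eps$ is small, then the energy per particle of a helix,
$e(\ell)=\sum_{k\ge1}V(d_k(\ell))$, has a critical point with
$|\ell_k-1|\le\eta/2$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
By \eqref{dk} and \eqref{dklow}, the first two derivatives of $d_k(\ell)$ are
$O(k)$. By the tail condition, those of $V(d_k(\ell))$ are at most
$C\eps\eta k^{-p}$ for $k\ge4$. Hence $|\nabla e(1,1,1)|\le C\eps\eta$, and
$|D^2e-I|\le C\eps$ on the cube $|\ell_k-1|\le\eta$. So $e$ has a minimum within
$C\eps\eta$ of $(1,1,1)$.
\end{proof}

We take this helix as the reference helix of Section~\ref{ss:chains}.

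\begin{lemma}\label{lem:primes}
Let $\delta>0$. If $\eps$ is small enough in terms of $\delta$, then infinitely
many primes $N$ satisfy $\dist(N\omega,2\pi\ZZ)\le\delta$.
\end{lemma}

\begin{proof}
If $\omega/2\pi$ is irrational, its multiples by the primes are
equidistributed modulo one, by Vinogradov's theorem \cite{Vi}. Suppose that
$\omega/2\pi=a/b$ in lowest terms. By Dirichlet's theorem, infinitely many
primes satisfy $Na\equiv1\pmod b$, and for them the distance is $2\pi/b$. The
angle of the regular helix is an irrational multiple of $2\pi$, because $-4/3$
is not an algebraic integer. Hence $b\ge2\pi/\delta$ when $\eps$ is small.
\end{proof}

From now on $N$ is a large prime given by this lemma. We use the following
conventions.
\begin{itemize}
\item Positive constants $c,C$ depend only on $p$, and $C_m$ depends also on
$m$. The lower bound for $N$ may always depend on the family and on the number
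of derivatives considered.
\item We write $X\approx Y$ if $|X-Y|$ can be made smaller than any prescribed
constant by taking $\delta$ small, then $\eps$ small, and then $N$ large. The
choices of $\delta$ and $\eps$ depend only on that constant and on $p$. We
make finitely many such requirements, and they determine $\eps(p)$.
\item Maps depending on $N$ are \emph{uniformly smooth} if, for each $m$, their
$C^m$ norms are at most $C_m$ for large $N$. They are \emph{negligible} if
each $C^m$ norm is $O(N^{-j})$ for every $j$.
\end{itemize}
By \eqref{interp}, a function on a fixed domain is negligible as soon as its
supremum is $O(N^{-j})$ for every $j$ and each derivative is bounded by some
power of $N$.

\subsection{The closing condition}

We consider chains with $N$-periodic bond lengths
\[
 \ell_{i,k}=\ell_k+u_{i,k}/N,\qquad i\in\ZZ/N\ZZ,\quad k=1,2,3,
\]
normalized by $x_0=y_0$ and $R_0=I$. Let $H_N$ be the space of these vectors
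$u$, with $\|u\|^2=N^{-1}\sum u_{i,k}^2$. We also use the maximum norm
$|u|_\infty$. We work in a ball $\|u\|\le C$, where
\begin{equation}\label{sizes}
 |u|_\infty\le C\sqrt N,\qquad \sum|u_{i,k}|\le CN.
\end{equation}
The chain is \emph{closed}, that is, $x_{i+N}=x_i$ for all $i$, if and only if
\[
 \Phi_N(u):=\Big(R_NP_{N\omega},\ \frac{x_N-x_0}{Nh}\Big)=(I,0).
\]
Let $\cM_N$ be the set of such $u$. Closed chains form an open set of
$N$-particle configurations, and $\cM_N$ is its quotient by rigid motions.

Divide $\{0,\dots,N-1\}$ into consecutive blocks of lengths between
$\sqrt N$ and $3\sqrt N$, and divide $[0,1]$ accordingly. Let $G\subset H$ be
the space of functions which are constant on the blocks. It contains the
circle $(v_\theta)$ and is invariant under the rotations $P_\theta$. The
orthogonal projections of $H$ onto $G$ converge strongly to the identity as
$N\to\infty$.

\begin{lemma}\label{lem:closing}
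The space $G$ can be identified isometrically with a subspace of $H_N$ so that
the following holds, where $\Pi:H_N\to G$ is the orthogonal projection.
\begin{enumerate}
\item Let $A_k=2\pi|m_k^\perp|/\beta$ and let $\phi_k$ be the polar angle of
$m_k^\perp$. Then
\begin{equation}\label{cos}
 (v_\theta)_{i,k}=A_k\cos(\theta-i\omega-\phi_k)+O(N^{-1/2}),\qquad 0\le i<N.
\end{equation}
\item On any fixed ball, $R_i=R_{\Pi u}(i/N)+O(N^{-1/4})$ for $0\le i\le N$.
\item On any fixed ball, $\Phi_N$ is uniformly smooth and
$\Phi_N\approx\Phi\circ\Pi$ in $C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $Lu\in H$ by $Lu=\sum_ku_{i,k}P_{i\omega}m_k$ on $[i/N,(i+1)/N)$, and
let $\bar Lu\in G$ be its average over each block. The adjoint of $\bar L$ is
\[
 (\bar L^*v)_{i,k}=P_{i\omega}m_k\cdot B^{-1}v(i/N).
\]
Both $\omega$ and $2\omega$ stay away from $2\pi\ZZ$. By the definition of $B$
and summation of geometric series, $\bar L\bar L^*$ acts on each block as a
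matrix $I+O(N^{-1/2})$. We embed $G$ by the isometry
$\bar L^*(\bar L\bar L^*)^{-1/2}$. This gives \eqref{cos} and
$\|\Pi-\bar L\|=O(N^{-1/2})$.

Let $\tilde v=\sum_{j,k}u_{i+j,k}P_{i\omega}m_{j,k}$ on $[i/N,(i+1)/N)$. The
second-order errors in \eqref{rec} add up to at most
$CN^{-2}\sum u_{i,k}^2$, so $R_i=R_{\tilde v}(i/N)+O(1/N)$. The primitives of
$\tilde v$ and $Lu$ differ by boundary terms of size
$O(|u|_\infty/N)=O(N^{-1/2})$. By the Cauchy--Schwarz inequality on a block,
the primitives of $Lu$ and $\bar Lu$ differ by $O(N^{-1/4})$. Now \eqref{prim}
gives the second claim.

We have $y_{t+1}-y_t=he_3+(P_{(t+1)\omega}-P_{t\omega})y_0$, and
$\sum_{t<2N}|R_{t+1}-R_t|\le C$ by \eqref{sizes}. Summation by parts in
\eqref{rec} yields
\begin{equation}\label{chord}
 x_j-x_i=h\sum_{t=i}^{j-1}R_te_3+O(1),\qquad 0\le i\le j\le2N.
\end{equation}
Together with the second claim and $|P_{N\omega}-I|\le C\delta$, this gives
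$\Phi_N\approx\Phi\circ\Pi$ in $C^0$.

Each bond length enters at most three of the orthogonal matrices
$\Gamma_0,\dots,\Gamma_{N-1}$. Hence
\begin{equation}\label{partials}
 \text{each partial derivative of $\Phi_N$ of order $m$ in the lengths
 $\ell_{i,k}$ is at most $C_m$.}
\end{equation}
Since $N^{-1}\sum|w_{i,k}|\le\sqrt3\|w\|$ for $w\in H_N$, the map $\Phi_N$ is
uniformly smooth. The $C^2$ approximation follows from \eqref{interp}.
\end{proof}

\subsection{The energy}

Let $\cD\subset H_N$ be the $\rho_0$-neighborhood of the disk
$\{tv_\theta\mid0\le t\le1,\ \theta\in\TT\}$, where $\rho_0$ is a small
constant. This set is convex. Put $d_{i,k}=|x_{i+k}-x_i|$.

\begin{lemma}\label{lem:dist}
For $u\in\cD$ and $4\le k<N/2$ we have $d_{i,k}\ge\max\{3/2,\,ck\}$.
\end{lemma}

\begin{proof}
Let $v$ be a point of the disk within $\rho_0$ of $u$. By
Lemma~\ref{lem:closing}, \eqref{prim}, and the identity
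$R_{t+N}=R_NP_{N\omega}R_tP_{-N\omega}$, we have
\[
 |R_te_3-\exp(t\hat v/N)e_3|\le C(\rho_0+\delta+N^{-1/4}),\qquad0\le t\le2N.
\]
The vectors $\exp(t\hat v/N)e_3$ are unit tangents of a circle or a line, and
they turn by at most $\pi$ in $k$ steps. The chord of such an arc is at least
$2/\pi$ times its length. For small $\rho_0$ and $\delta$, \eqref{chord}
therefore gives $d_{i,k}\ge hk/2-C$. This suffices for $k$ larger than a
constant. For bounded $k$, $d_{i,k}\to d_k$ uniformly as $N\to\infty$ by
\eqref{sizes}, and we use \eqref{dklow}.
\end{proof}

Write $\mu=\mu_0+N^{-2}\tau$ with $|\tau|\le1$, and define on $\cD$
\[
 \cE(u,\tau)=N\sum_{i=0}^{N-1}\ \sum_{1\le k<N/2}
 \big(V_\mu(d_{i,k})-V_\mu(d_k)\big).
\]
Since $N$ is odd, on closed chains $\cE$ equals $NE_{V_\mu}$ up to a term
independent of $u$. Gradients are taken in $H_N$.

\begin{lemma}\label{lem:energy}
The function $\cE$ is uniformly smooth. We have
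$|\nabla\cE(0,\tau)|_\infty\to0$, and $D\nabla\cE\approx I$ on $\cD$ in the
operator norms of both $\|\cdot\|$ and $|\cdot|_\infty$. In particular,
$\cE(\cdot,\tau)\approx\frac12\|\cdot\|^2$ in $C^2$.
\end{lemma}

\begin{proof}
First let $\tau=0$. The distance $d_{i,k}$ depends only on the $3k$ lengths
$\ell_{j,k'}$ with $i\le j<i+k$. By \eqref{rec}, each partial derivative of
order $m$ of $R_i^{-1}(x_{i+k}-x_i)$ in the lengths is at most $C_mk$. By
Lemma~\ref{lem:dist}, the same is true of $d_{i,k}$. For $k\ge4$, each partial
derivative of order $m\ge1$ of $V(d_{i,k})$ is therefore at most $K_mk^{-p}$.
Here $K_m$ depends on $V$, and $K_2\le C\eps$ by the tail condition.

The matrix $D\nabla\cE$ is the Hessian of $\sum V(d_{i,k})$ in the lengths.
The terms with $k\le3$ give a diagonal matrix within $\eps$ of $I$, because
all bond lengths lie in the well. The other terms give a symmetric matrix
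whose absolute row sums are at most
$\sum_kk\cdot3k\cdot K_2k^{-p}\le C\eps$. This is where we use $p>3$. Both
operator norm estimates follow.

Let $m\ge3$. For a unit vector $w\in H_N$, let $b_{i,k}(w)$ be the sum of
$|w_{j,k'}|$ over the $3k$ bonds above. Then $b_{i,k}(w)\le\sqrt{3kN}$ and
$\sum_ib_{i,k}(w)^2\le3k^2N$. Consequently, up to a factor depending on $V$
and $m$,
\[
 \|D^m\cE\|\le N^{1-m}\sum_{k<N/2}k^{-p}\,k^2N\,(kN)^{(m-2)/2}
 =\sum_{k<N/2}k^{2-p}\,(k/N)^{(m-2)/2}.
\]
This tends to zero by dominated convergence.

By invariance under the shift of indices, the component $(i,k')$ of
$\nabla\cE(0,0)$ equals $N\partial_{\ell_{k'}}\sum_{k<N/2}V(d_k(\ell))$. By
Lemma~\ref{lem:equil} it is $O(N^{2-p})$.

Finally, $\cE$ is linear in the potential, and $V_\mu-V$ and all its
$\tau$-derivatives are $O(N^{-2})$ in each seminorm. The same estimates show
that their contributions to all the quantities above are $O(1/N)$.
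\end{proof}

\subsection{Coordinates}

Near $(I,0)$ we use the chart $(R,X)\mapsto(\log R,X)\in\RR^3\times\RR^3$. Let
$\Psi_N$ and $\Psi$ be the maps $\Phi_N$ and $\Phi\circ\Pi$ in this chart. They
are defined on a neighborhood of fixed size of the circle $(v_\theta)$.

\begin{prop}\label{prop:chart}
There are a constant $\rho>0$, a Euclidean space $Z$, and a uniformly smooth
embedding
\[
 X:\TT\times\{z\in Z\mid\|z\|<\rho\}\to\cM_N\cap\cD
\]
with $C$-Lipschitz inverse and the following properties.
\begin{enumerate}
\item The image is open in $\cM_N$ and contains every point of $\cM_N$ at
distance less than $\rho$ from the circle $(v_\theta)$. Also
$X(\theta,0)\approx v_\theta$.
\item The image of $X(\theta,\cdot)$ is locally given by the seven equations
$\Psi_N(u)=0$, $\langle u,v_\theta'\rangle=0$. The Gram matrix of their
gradients has inverse bounded by $C$.
\item The function $F(\theta,z,\tau)=\cE(X(\theta,z),\tau)$ is uniformly
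smooth and satisfies $F_{zz}\ge c$ and $F_z(\theta,0,\tau)\approx0$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $P_\theta$ from $G$ to $H_N$ by the identity on $G^\perp$. Then
$\Psi(P_\theta u)=P_\theta\Psi(u)$, where $P_\theta$ acts on both factors
$\RR^3$. Decompose orthogonally
\[
 H_N=\RR v_0'\oplus Z\oplus Y,\qquad \Ker D\Psi(v_0)=\RR v_0'\oplus Z .
\]
By Lemma~\ref{lem:rod} and the strong convergence of the projections onto $G$,
the map $D\Psi(v_0):Y\to\RR^6$ is an isomorphism with inverse bounded by $C$.
The formula $u=P_\theta(v_0+z+\zeta)$, with small $z\in Z$ and $\zeta\in Y$,
gives tubular coordinates around the circle.

For small $\rho$ and $\|z\|<\rho$, the equation $\Psi(v_0+z+\zeta)=0$ has a
unique solution $\zeta^0(z)$ of norm less than $\rho$, and
$\zeta^0(z)=O(\|z\|^2)$. Put $F^0(z)=\frac12\|v_0+z+\zeta^0(z)\|^2$. Then
$DF^0(0)=0$. Lemma~\ref{lem:rod}, applied to the component in $G$, gives
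\[
 D^2F^0(0)(z,z)\ge c\|\Pi z\|^2+\|z-\Pi z\|^2 .
\]
After decreasing $\rho$, we have $2\rho<\rho_0$ and $D^2F^0\ge c$ on the whole
ball. These choices use only the bounds for $\Phi$, so they do not depend on
$N$, $\delta$ or $\eps$.

By Lemma~\ref{lem:closing}, $P_{-\theta}\circ\Psi_N\circ P_\theta\approx\Psi$ in
$C^2$, uniformly in $\theta$. By the implicit function theorem, the equation
$\Psi_N(P_\theta(v_0+z+\zeta))=0$ has a unique solution $\zeta(\theta,z)$ of
norm less than $\rho$. It is uniformly smooth, and
$\zeta(\theta,\cdot)\approx\zeta^0$ in $C^2$. The map
$X(\theta,z)=P_\theta(v_0+z+\zeta(\theta,z))$ has the first two properties. By
Lemma~\ref{lem:energy}, $F(\theta,\cdot,\tau)\approx F^0$ in $C^2$, which gives
the third.
\end{proof}

\section{Flatness of the rolling mode}\label{sec:flat}

By Proposition~\ref{prop:chart}, the function $F(\theta,\cdot,\tau)$ has a
unique critical point $z(\theta,\tau)\approx0$. Put
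\[
 u(\theta,\tau)=X(\theta,z(\theta,\tau)),\qquad
 W(\theta,\tau)=\cE(u(\theta,\tau),\tau).
\]
Both are uniformly smooth, and $u(\theta,\tau)\approx v_\theta$ in $H_N$. We
omit $\tau$ when it is fixed, and a prime denotes $\partial_\theta$. The
critical points of $\cE|_{\cM_N}$ in the image of $X$ are exactly the points
$u(\theta)$ with $W'(\theta)=0$.

The relabeling $(\sigma u)_{i,k}=u_{i+1,k}$ is an isometry of $H_N$ of order
$N$. It preserves $\cM_N$ and the energy. By \eqref{cos} and the choice of $N$,
\begin{equation}\label{shift}
 \sigma^ju(\theta)\approx v_{\theta-j\omega}\qquad(0\le j<N).
\end{equation}
In particular, all these points lie in the image of $X$, and
\begin{equation}\label{moves}
 \|\sigma u(\theta)-u(\theta)\|\ge c .
\end{equation}

\begin{prop}\label{prop:flat}
The function $W'$ is negligible on $\TT\times\{|\tau|\le1\}$.
\end{prop}

\begin{proof}
Fix $\tau$, take a minimum point $\theta_0$ of $W$, and put $u_*=u(\theta_0)$.
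All the points $\sigma^ju_*$ are critical, so they lie on the curve
$u(\cdot)$. Since $N$ is prime, \eqref{moves} shows that there are $N$ of them.

Let $d_*>0$ be the least distance between two of these points. The curve has
bounded length, so $d_*\le C/N$. Choose $j$ with
$\|\sigma^ju_*-u_*\|=d_*$, and write $\sigma^{tj}u_*=u(\theta_t)$ for
$t\in\ZZ/N\ZZ$. Then
\[
 \|u(\theta_{t+1})-u(\theta_t)\|=d_*,\qquad
 \|u(\theta_{t+1})-u(\theta_{t-1})\|\ge d_* .
\]
As $X^{-1}$ is Lipschitz, the increments $\theta_{t+1}-\theta_t$ have non-zero
representatives of size at most $Cd_*$, and $\|u'\|\ge c$. Taylor's formula
gives
\[
 |\theta_{t\pm1}-\theta_t|=d_*/\|u'(\theta_t)\|+O(d_*^2).
\]
If $\theta_{t+1}$ and $\theta_{t-1}$ were on the same side of $\theta_t$, we
would get $\|u(\theta_{t+1})-u(\theta_{t-1})\|=O(d_*^2)$, which is impossible.
So all increments have the same sign, and the sequence $(\theta_t)$ goes around
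the circle. Therefore every arc of length $C/N$ contains a zero of $W'$.

For a fixed $m$, every point now lies in an arc of length $Cm/N$ which contains
$m$ zeros of $W'$. By Rolle's theorem,
$|W'|\le(Cm/N)^m\sup|W^{(m+1)}|\le C_mN^{-m}$. This bound is uniform in $\tau$,
and \eqref{interp} completes the proof.
\end{proof}

\section{Creating a valley}\label{sec:valley}

\subsection{The lengths of individual bonds}

So far we know that $u(\theta)$ is close to $v_\theta$ in the mean square. We
need the same information for each bond.

\begin{lemma}\label{lem:bonds}
Uniformly in $0\le i<N$, $k$ and $\tau$,
\[
 u_{i,k}(\theta)\approx A_k\cos(\theta-i\omega-\phi_k)
 \quad\text{in }C^1(\TT).
\]
\end{lemma}

\begin{proof}
Put $g(\theta)=\nabla\cE(u(\theta))$. By the definition of $z(\theta)$, this
vector is a linear combination of the seven gradients in
Proposition~\ref{prop:chart}. By the bound for the Gram matrix, the
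coefficients are uniformly smooth in $\theta$. The components of the first six
gradients are $\partial\Psi_N/\partial\ell_{i,k}$, and the seventh is
$v_\theta'$. By \eqref{partials} and \eqref{cos}, all these components are
uniformly smooth along the curve. It follows that the components of $g$ are
uniformly smooth, and that $|\cdot|_\infty\le C\|\cdot\|$ on the span of the
seven gradients.

For a closed chain the sequence $R_iP_{i\omega}$ is $N$-periodic.
Differentiating the product in \eqref{rec} and using \eqref{sizes}, we find that
the rotational part of $\partial\Psi_N/\partial\ell_{i,k}$ equals
\[
 \sum_{j=0}^{3-k}R_{i-j}P_{(i-j)\omega}m_{j,k}+O(N^{-1/2})
 =R_iP_{i\omega}m_k+O(N^{-1/2}).
\]
Take its scalar product with the vector $v_\theta/\beta\in\RR^3$. This defines
an element $g^0(\theta)$ of the same span. By Lemma~\ref{lem:closing},
$R_i\approx\exp(i\hat v_\theta/N)$, and this rotation fixes $v_\theta$. So
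$g^0(\theta)\approx v_\theta$ in the maximum norm, by \eqref{cos}.

In $H_N$ we have $g\approx u\approx v_\theta\approx g^0$ by
Lemma~\ref{lem:energy}. As $g-g^0$ lies in the span, $g\approx g^0$ also in the
maximum norm. Hence $g_{i,k}\approx A_k\cos(\theta-i\omega-\phi_k)$ in $C^0$,
and by \eqref{interp} in $C^1$.

Finally,
\[
 g=\nabla\cE(0)+\Big(\int_0^1D\nabla\cE(tu)\,dt\Big)u,\qquad
 g'=D\nabla\cE(u)\,u'.
\]
Lemma~\ref{lem:energy} gives $u\approx g$ and $u'\approx g'$ in the maximum
norm.
\end{proof}

Put $s(\theta,\tau)=u_{0,3}(\theta,\tau)$, so that $|x_3-x_0|=\ell_3+s/N$. Let
$\Lambda$ be the arc $\pi/8\le\theta-\phi_3\le\pi/4$. By
Lemma~\ref{lem:bonds},
\begin{equation}\label{mono}
 s'\le-c\quad\text{on a fixed neighborhood of }\Lambda .
\end{equation}

\begin{lemma}\label{lem:isolate}
Let $\tau=0$. There is $\theta_*$ in the middle third of $\Lambda$ such that,
in the configuration $u(\theta_*)$, every other distance between two particles
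differs from $|x_3-x_0|$ by at least $N^{-4}$.
\end{lemma}

\begin{proof}
Distances which are not bond lengths are at least $3/2$, by
Lemma~\ref{lem:dist}. Consider the bonds with $k=1$ or $2$. If
$\ell_k\ne\ell_3$, they cause no problem for large $N$, since $|u|_\infty\le C$
on the curve. Suppose that $\ell_k=\ell_3$. Lemmas~\ref{lem:amp} and
\ref{lem:bonds} give $|u_{i,k}|\le0.6A_3$, whereas $s\ge0.7A_3$ on $\Lambda$.
So the lengths differ by at least $c/N$.

It remains to treat $k=3$. For $0<i<N$ put
\[
 \Lambda_i=\{\theta\in\Lambda\mid|u_{i,3}(\theta)-s(\theta)|\le N^{-3}\}.
\]
If $\theta\in\Lambda_i$, then Lemma~\ref{lem:bonds} shows that, modulo $2\pi$,
\[
 \text{either}\quad i\omega\approx0\quad\text{or}\quad
 i\omega\approx2(\theta-\phi_3).
\]

We claim that the first case does not occur. In that case \eqref{shift} gives
$\sigma^iu(\theta)=X(\tilde\theta,\tilde z)$ with $\tilde\theta\approx\theta$.
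By Proposition~\ref{prop:flat}, the differential of $\cE|_{\cM_N}$ has norm
$O(N^{-4})$ at $u(\theta)$, and by symmetry also at $\sigma^iu(\theta)$. Since
$F_{zz}\ge c$, it follows that
\[
 \|\sigma^iu(\theta)-u(\tilde\theta)\|=O(N^{-4}).
\]
Taking the component $(0,3)$, we get
$u_{i,3}(\theta)=s(\tilde\theta)+O(N^{-7/2})$. Now $\theta\in\Lambda_i$ and
\eqref{mono} imply $|\tilde\theta-\theta|=O(N^{-3})$. Hence
$\|\sigma^iu(\theta)-u(\theta)\|=O(N^{-3})$. Since $N$ is prime, $\sigma$ is a
power of $\sigma^i$ with exponent less than $N$. Thus
$\|\sigma u(\theta)-u(\theta)\|=O(N^{-2})$, contrary to \eqref{moves}.

Consequently $\Lambda_i$ lies in one short arc on which the second alternative
holds. On that arc $(u_{i,3}-s)'\approx2A_3\sin(\theta-\phi_3)\ge c$. So
$\Lambda_i$ has measure at most $CN^{-3}$. The union of these sets has measure
at most $CN^{-2}$, and we choose $\theta_*$ outside it.
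\end{proof}

\subsection{The perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:valley}]
We first find the extra tension in the bond $(0,3)$ which keeps the ring in
equilibrium at a given angle. Let $f(\theta,z)$ be the component $(0,3)$ of
$X(\theta,z)$. The function $f/\sqrt N$ is uniformly smooth. For
$|\nu|\le N^{-2}$, the function $F+\nu f$ has a unique critical point in $z$.
Denote it by $\tilde z(\theta,\nu,\tau)$, and denote the critical value by
$\tilde W(\theta,\nu,\tau)$. Both are uniformly smooth in
$(\theta,\sqrt N\nu,\tau)$. At $\nu=0$ we have $\tilde W=W$ and
$\tilde W_\nu=s$. Since $\tilde W_{\theta\nu\nu}=O(N)$, \eqref{mono} gives
\[
 \tilde W_{\theta\nu}\le-c\qquad(\theta\in\Lambda,\ |\nu|\le N^{-2}).
\]
By Proposition~\ref{prop:flat}, the equation $\tilde W_\theta=0$ has a unique
solution $\nu=\nu(\theta,\tau)$ for $\theta\in\Lambda$, and
$|\nu|\le C|W'|$. Implicit differentiation bounds each derivative of $\nu$ by a
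power of $N$. So $\nu$ is negligible.

Along the curve
$\Sigma_\tau:\theta\mapsto(\theta,\tilde z(\theta,\nu(\theta,\tau),\tau))$ we
have
\begin{equation}\label{lagr}
 dF+\nu(\theta,\tau)\,df=0,
\end{equation}
where the differentials are taken in $(\theta,z)$. Let $\tilde s(\theta,\tau)$
be the value of $f$ on this curve. The difference $\tilde s-s$ is negligible.
Hence $\tilde s'\le-c$, and the inverse function of $\tilde s(\cdot,\tau)$ has
all derivatives bounded by powers of $N$.

Put $s_*=s(\theta_*,0)$, and from now on let $|\tau|\le N^{-5}$. Then
$\tilde s(\theta_*,\tau)=s_*+O(N^{-9/2})$. Define $\psi(s,\tau)$ for
$|s-s_*|\le N^{-3}$ by
\[
 \psi(s_*,\tau)=0,\qquad \psi_s(\tilde s(\theta,\tau),\tau)=\nu(\theta,\tau).
\]
By the chain rule, $\psi$ is negligible. Take a cutoff $\chi(s,\tau)$ which is
supported in $\{|s-s_*|\le N^{-3}/2,\ |\tau|\le N^{-5}\}$, equals $1$ on
$\{|s-s_*|\le N^{-3}/4,\ |\tau|\le(1-1/N)N^{-5}\}$, and has derivatives bounded
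by powers of $N$. Set
\begin{gather*}
 \vphi_N(\mu,r)=N^{-1}(\chi\psi)\big(N(r-\ell_3),\,N^2(\mu-\mu_0)\big),\\
 J_N=\{\ell_3+s/N\mid|s-s_*|<N^{-5}\}.
\end{gather*}
The function $\vphi_N$ is negligible and has the required support.

Let $|\tau|\le(1-1/N)N^{-5}$. We check that the part of $\Sigma_\tau$ with
$|\theta-\theta_*|\le N^{-4}$ gives a valley over $J_N$. Its points are within
$CN^{-4}$ of $u(\theta_*,0)$ in $H_N$, so their components differ from those of
$u(\theta_*,0)$ by $O(N^{-7/2})$. Therefore $|f-s_*|<N^{-3}/4$ on the arc. By
Lemmas~\ref{lem:dist} and \ref{lem:isolate}, all other distances stay outside
$\overline{J_N}$ and outside the support of $\vphi_N(\mu,\cdot)$. The function
$f$ has non-zero derivative along the arc, and it covers the interval of radius
$cN^{-4}$ about $\tilde s(\theta_*,\tau)$. So $|x_3-x_0|$ covers $J_N$.

Near the arc, $N$ times the perturbed energy is thus $F+\psi(f,\tau)$, up to a
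constant. By \eqref{lagr}, every point of the arc is critical. Hence the
tangent to the arc lies in the kernel of the Hessian. On the complementary
space $Z$ the Hessian is
\[
 F_{zz}+\psi_s\,f_{zz}+\psi_{ss}\,f_z\otimes f_z .
\]
This is positive definite, because $F_{zz}\ge c$ and $\psi$ is negligible. So
the Hessian on $\cM_N$ is positive semi-definite with a one-dimensional kernel.
Restoring the rigid motions, we obtain a kernel of dimension seven.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The set $\cU_\eps$ is non-empty}

Suppose that $V'(r_0)=0$, $V''(r_0)>0$, and $V=0$ on $[3r_0/2,\infty)$. Both
conditions of Section~\ref{sec:outline} hold with $\kappa=r_0^2V''(r_0)$ and
any sufficiently small $\eta$. For these potentials, $(\star)$ is obtained by
perturbations supported in an arbitrarily small neighborhood of $r_0$.

Now let $V$ be $e^{2n(1-r)}-2e^{n(1-r)}$ or $r^{-2n}-2r^{-n}$, with $n$ large.
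Then $V'(1)=0$, $V''(1)=2n^2$, and $|V'''|\le Cn^3$ for $|r-1|\le1/n$. The well
condition holds with $r_0=1$, $\kappa=2n^2$ and $\eta=c\eps/n$. The left side of
the tail condition is exponentially small in $n$. Hence $V\in\cU_\eps$ for all
sufficiently large $n$.

\subsection{Some potentials have to be excluded}

The word ``residual'' cannot be replaced by ``all''. Take the Mie potential with
an integer $n$. In the coordinates of the particles and the reciprocals of their
distances, the critical points of $E_V$ form a union of connected components of
a real algebraic set. This set is defined by equations of bounded degree in
$O(N^2)$ variables. By Milnor's bound \cite{Mi}, it has at most $e^{KN^2}$
components, where $K$ depends on $n$. The energy is constant on each component
of the critical set. So $M_N(V)\le e^{KN^2}$, and $(\star)$ fails for
$a_N=e^{N^3}$.

\subsection{Fixed density}

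The hypothesis of \cite{St} concerns particles at a fixed density $\varrho$. Let
$V$ vanish on $[3r_0/2,\infty)$, and place $N$ particles in a periodic cube of
volume $N/\varrho$. Let $M_N^\varrho(V)$ be the number of distinct values of the
energy at its local minima. We allow degenerate minima here, since at low
density some particles may be out of range of all the others. Counting energy
values ensures that the motion of such particles adds nothing to the count.

\begin{cor}
Suppose in addition that $V'(r_0)=0$ and $V''(r_0)>0$, and let $(a_N)$ be a
sequence of positive numbers. Then, for a generic small $\vphi$ supported in a
small interval about $r_0$,
\[
 \limsup_{N\to\infty}M_N^\varrho(V+\vphi)/a_N=+\infty
 \qquad\text{for all }0<\varrho<(3r_0/2)^{-3}.
\]
\end{cor}

\begin{proof}
A non-degenerate cluster of $n$ particles has diameter at most $3r_0n/2$.
Otherwise it would split into two groups which do not interact. Put $N=n^4$.
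For large $n$ the cube is much larger than the cluster. By the bound on
$\varrho$, it contains a periodic cubic grid of mesh greater than $3r_0/2$ with
at least $(1+b)N$ points, where $b>0$ does not depend on $n$. Only $O(n^3)$ grid
points are within distance $3r_0/2$ of the cluster. Put the remaining $N-n$
particles at other grid points. The result is a local minimum with the same
energy as the cluster. Hence $M_{n^4}^\varrho\ge M_n$ for large $n$, and we apply
the second part of Theorem~\ref{thm:precise} to the sequence $(a_{n^4})$.
\end{proof}

\end{document}
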